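\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Aut}{\mathbf{Aut}}
\newcommand{\Sym}{\mathbf{Sym}}
\newcommand{\Stab}{\mathbf{Stab}}
\newcommand{\Orbit}{\mathbf{Orbit}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Oo}{\mathcal{O}}

\title{Choiceless Computation and Preorders on Hypercubes:\\
A Short Proof and the Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choiceless Polynomial Time (CPT) can only construct objects that have
polynomially many images under the automorphisms of the input. Pago proved
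that a total preorder on the $n$-dimensional hypercube with colour classes of
size $\Oo(n)$ has too many images, and is therefore not CPT-definable.

We give a proof of a few lines. A permutation of the $n$ coordinates is
determined by its effect on $\lceil\log n\rceil$ fixed vertices, so a preorder
with colour classes of size at most $s$ has at least
$n!/s^{\lceil\log n\rceil}$ images. The same inequality answers Pago's question
of how large the colour classes may be: the theorem holds for classes of size
$2^{n-\omega(n/\log n)}$, and it fails for classes of size $2^{n-Kn/\log n}$,
for every constant $K$.
\end{abstract}

\section{Introduction}

Choiceless Polynomial Time was introduced by Blass, Gurevich and Shelah
\cite{BGS} in the search for a logic capturing PTIME. Its programs work with
hereditarily finite sets and cannot choose between indistinguishable elements.
A program that constructs an object must therefore construct its whole orbit,
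and must do so within a polynomial size bound.

Preorders are a natural test of this restriction. The Cai-F\"urer-Immerman
(CFI) problem is solvable in CPT if the underlying graph comes with a preorder
whose colour classes have logarithmic size \cite{PSS}. One might hope to treat
unordered graphs by computing such a preorder first. Pago \cite{Pago} showed
that this is impossible on hypercubes. His \emph{Super-Polynomial Orbit
Theorem} says that these preorders have orbits of super-polynomial size.

Our contribution is a short proof of this theorem. Write the numbers
$0,\dots,n-1$ in binary as the columns of a matrix. Its $\lceil\log n\rceil$
rows are vertices of the hypercube. Since the columns are distinct, a
permutation of the coordinates is determined by what it does to the rows. If it
preserves a preorder with colour classes of size at most $s$, then each row has
at most $s$ possible images. So at most $s^{\lceil\log n\rceil}$ of the $n!$
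permutations preserve the preorder, and the theorem follows.

The resulting bound is also strong enough to locate the class size at which
polynomial orbits become possible. This was left open in \cite{Pago}.

Our only tool is the standard notion of a \emph{base} of a permutation group.
The base we use is known from Boutin's work on determining sets \cite{Boutin}.
What we add is its application to this problem. All logarithms are binary, and
$n\ge2$ throughout.

\section{Choiceless computation and undefinable preorders}
\label{sec:cpt}

We adopt the setting of \cite{Pago}. CPT always includes counting, and a full
definition can be found in \cite{GG}.

\paragraph*{Hereditarily finite sets}
Let $\mathfrak A$ be a finite structure with universe $A$. The
\emph{hereditarily finite} (h.f.) objects over $\mathfrak A$ are built from the
atoms $a\in A$ by repeatedly forming finite sets. The \emph{transitive closure}
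$\tc(x)$ consists of $x$, its elements, their elements, and so on.
Automorphisms of $\mathfrak A$ act on h.f.\ objects by renaming atoms.

\begin{definition}
An h.f.\ set $x$ is \emph{symmetric} if every automorphism of $\mathfrak A$
fixes it. For a polynomial $p$, it is \emph{$p$-bounded} if
$|\tc(x)|\le p(|A|)$.
\end{definition}

The lower bound uses two defining features of CPT. First, programs are
isomorphism-invariant: an automorphism of the input fixes every stage of the
run, and the output. Second, each program has a polynomial $p$ such that all
stages of its runs are $p$-bounded. We say that a program \emph{computes} $y$
if $y\in\tc(x)$ for some stage $x$.

\paragraph*{Preorders and their encodings}
A total preorder on $A$ is the same as an ordered partition
$\Pp=(C_1,\dots,C_m)$ of $A$ into non-empty \emph{colour classes}. An h.f.\ set
$y$ \emph{encodes} $\Pp$ if some CPT-program, on input $\mathfrak A$ and $y$,
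outputs
\[
r(\Pp):=\{C_1,\{C_2,\{\dots\{C_m\}\dots\}\}\}.
\]
The \emph{hypercube} $H_n$ has vertex set $\{0,1\}^n$, and two strings are
adjacent if they differ in exactly one position. The main result of
\cite{Pago} is the following. Its Theorem~2 is worded for $y_n=x_n$, and its
proof covers the form given here.

\begin{theorem}[Pago]\label{thm:main}
For each $n$, let $\Pp_n$ be an ordered partition of $\{0,1\}^n$, and suppose
that the largest colour class of $\Pp_n$ has size $\Oo(n)$. Let $x_n$ be a
symmetric h.f.\ set over $H_n$ such that some $y_n\in\tc(x_n)$ encodes $\Pp_n$.
Then $|\tc(x_n)|$ grows faster than every polynomial in $2^n$. In particular,
there is no polynomial $p$ for which all $x_n$ are $p$-bounded.
\end{theorem}

We prove it in Section~\ref{sec:main}. Applying it to the stages of a run gives
the consequence for CPT.

\begin{corollary}[Pago]\label{cor:cpt}
No CPT-program computes, in every $H_n$, an encoding of a total preorder with
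colour classes of size $\Oo(n)$.
\end{corollary}

\section{Previous work}

\paragraph*{The CFI problem and lower bounds for CPT}
The CFI problem separates fixed-point logic with counting from PTIME
\cite{CFI}. Dawar, Richerby and Rossman \cite{DRR} solved it in CPT over
linearly ordered graphs. Pakusa, Schalth\"ofer and Selman \cite{PSS} extended
this to preordered graphs with colour classes of logarithmic size.
Corollary~\ref{cor:cpt} says that unordered hypercubes cannot be equipped with
such a preorder in CPT. An earlier lower bound for constructing an object is
due to Rossman \cite{Rossman} and concerns the dual of a finite vector space. A
recent preprint \cite{OpenAI} separates CPT from PTIME by a decision problem,
using linear equations over $\mathbb F_3$ on grids. We use none of these
results.

\paragraph*{The original proof}
The only earlier proof of Theorem~\ref{thm:main} that we know is the one in
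\cite{Pago}. It approximates the stabiliser of each colour class by a
\emph{supporting partition} in the sense of Anderson and Dawar \cite{AD}. It
then treats three cases, according to the number of parts and of singleton
parts in these partitions. Pago notes that the method extends to classes of
size $o(n^2)$. In the other direction, he gives the partition by Hamming
weight, which has a polynomial orbit and largest class size
$\Theta(2^n/\sqrt n)$.

The last of his three cases is closest to our argument. There, he counts the
possible images of up to $n/2$ strings, which are carefully selected from a
single colour class. We allow the strings to lie in different classes. They can
then be fixed in advance, and logarithmically many suffice. This makes the
supporting partitions and the case distinction unnecessary.

\paragraph*{Bases and determining sets}
A base of a permutation group is a tuple of points whose images determine each
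group element. Bounding the order of a group by counting the images of a base
is standard, see \cite{Seress}. For automorphism groups of graphs, bases are
also called determining sets. Boutin \cite{Boutin} showed that the smallest
determining sets of $H_n$ have size $\lceil\log n\rceil+1$, by studying the
columns of the matrix whose rows are the chosen vertices.
Lemma~\ref{lem:base} below is the easy direction of this result, for
permutations of the coordinates only.

\section{Identifying permutations by few strings}

The symmetric group $\Sym_n$ acts on $\{0,1\}^n$ by moving the entry in
position $j$ to position $\pi(j)$. In this way, it is a subgroup of
$\Aut(H_n)$. We write $\Stab_n$ and $\Orbit_n$ for stabilisers and orbits under
this subgroup. For an ordered partition $\Pp$, the group $\Stab_n(\Pp)$
consists of the permutations that map each colour class to itself.

Let $k:=\lceil\log n\rceil$. Let $b_1,\dots,b_k\in\{0,1\}^n$ be the rows of the
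$k\times n$ matrix whose $j$-th column is the binary expansion of $j-1$. For
$n=8$, these are
\[
b_1=00001111,\qquad b_2=00110011,\qquad b_3=01010101.
\]

\begin{lemma}\label{lem:base}
Every $\pi\in\Sym_n$ is determined by the tuple $(\pi(b_1),\dots,\pi(b_k))$.
\end{lemma}

\begin{proof}
In the matrix with rows $\pi(b_1),\dots,\pi(b_k)$, exactly one column is the
binary expansion of $j-1$, and its position is $\pi(j)$.
\end{proof}

\section{The Super-Polynomial Orbit Theorem}
\label{sec:main}

The second assertion below is the main technical theorem of \cite{Pago}.

\begin{theorem}\label{thm:orbit}
If $\Pp$ is an ordered partition of $\{0,1\}^n$ with colour classes of size at
most $s$, then
\[
|\Orbit_n(\Pp)|\ \ge\ \frac{n!}{s^{\lceil\log n\rceil}}.
\]
In particular, if $(\Pp_n)$ is a sequence of ordered partitions with colour
classes of size $\Oo(n)$, then $|\Orbit_n(\Pp_n)|$ grows faster than every
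polynomial in $2^n$.
\end{theorem}

\begin{proof}
Every $\pi\in\Stab_n(\Pp)$ maps $b_i$ into the colour class of $b_i$. This
leaves at most $s^k$ possibilities for $(\pi(b_1),\dots,\pi(b_k))$, so
$|\Stab_n(\Pp)|\le s^k$ by Lemma~\ref{lem:base}. The Orbit-Stabiliser Theorem
gives the inequality.

If $s=\Oo(n)$, then $s^k=2^{\Oo(\log^2 n)}$. Since $n!\ge(n/e)^n$, the orbit
has size at least $2^{n\log n-\Oo(n)}$.
\end{proof}

The passage from ordered partitions to their encodings is as in \cite{Pago}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\pi\in\Sym_n$ fixes $y_n$. By isomorphism-invariance, it fixes
the output $r(\Pp_n)$ of the decoding program. At the $i$-th nesting level of
$r(\Pp_n)$, the class $C_i$ is the only element that is a set of atoms. Hence
$\pi$ fixes $C_1,C_2,\dots$ in turn, and so
$\Stab_n(y_n)\le\Stab_n(\Pp_n)$. Since $x_n$ is symmetric, $\tc(x_n)$ contains
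the whole orbit of $y_n$. Therefore
\begin{equation}\label{eq:tc}
|\tc(x_n)|\ \ge\ |\Orbit_n(y_n)|\ \ge\ |\Orbit_n(\Pp_n)|,
\end{equation}
and Theorem~\ref{thm:orbit} finishes the proof.
\end{proof}

\section{The threshold for the size of the colour classes}

The proof of Pago's theorem is now complete. This section answers the question
in \cite[Section~7]{Pago} about the largest class size for which the theorem
holds. For a real number $d$ with $0\le d\le n$, consider all ordered
partitions of $\{0,1\}^n$ with colour classes of size at most $2^{n-d}$. Let
$M(n,d)$ be the smallest size of an $\Aut(H_n)$-orbit of such a partition.

\begin{theorem}\label{thm:threshold}
We have
\[
6^{-n}\,n^{d}\ \le\ M(n,d)\ \le\ 2^n\,n^{d+1},
\]
and the lower bound holds already for orbits under $\Sym_n$. Consequently,
$M(n,d_n)$ is bounded by a polynomial in $2^n$ if and only if
$d_n=\Oo(n/\log n)$. It grows faster than every such polynomial if and only if
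$d_n=\omega(n/\log n)$.
\end{theorem}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:orbit} with $s=2^{n-d}$. As
$2^k\le2n$, we have $s^k\le(2n)^{n-d}\le2^nn^{n-d}$. Thus
\[
\frac{n!}{s^k}\ \ge\ \frac{(n/e)^n}{2^nn^{n-d}}\ =\ \frac{n^d}{(2e)^n}
\ \ge\ \frac{n^d}{6^n}.
\]

For the upper bound, let $t:=\lceil d\rceil\le n$. A \emph{$t$-star} is a tuple
$(v,u_1,\dots,u_t)$ consisting of a vertex $v$ and $t$ distinct neighbours of
$v$. Given a $t$-star, label each vertex $w$ with the word in $\{0,1\}^t$ whose
$i$-th bit is $1$ exactly if $\dist(w,u_i)<\dist(w,v)$. Order the vertices
lexicographically by their labels.

If $u_i$ differs from $v$ in position $j_i$, then the $i$-th bit of the label
of $w$ is $w_{j_i}\oplus v_{j_i}$. The positions $j_i$ are distinct, so every
colour class has size $2^{n-t}\le2^{n-d}$. The construction uses only distances
in the graph. Hence an automorphism maps the preorder of a $t$-star to the
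preorder of the image of that $t$-star. There are at most
$2^nn^t\le2^nn^{d+1}$ $t$-stars, which bounds the orbit size.

The two bounds give $\log M(n,d)=d\log n\pm\Oo(n)$, and both equivalences
follow.
\end{proof}

The inequalities \eqref{eq:tc} do not depend on the class sizes, so we obtain:

\begin{corollary}\label{cor:strong}
Theorem~\ref{thm:main} and Corollary~\ref{cor:cpt} remain true for colour
classes of size at most $2^{n-\omega(n/\log n)}$.
\end{corollary}

This is optimal for CPT itself, because the preorders in the upper bound can be
computed.

\begin{proposition}
For every integer $K\ge1$, there is a CPT-program that computes in each $H_n$
with $n\ge2^K$ a non-empty set of total preorders with colour classes of size
at most $2^{n-Kn/\log n}$.
\end{proposition}

\begin{proof}
By counting, the program finds the degree $n$, the number $2^n$ of vertices,
and the least $t$ with $n^t\ge2^{Kn}$. Then $t=\lceil Kn/\log n\rceil\le n$. It
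builds the set of all $t$-stars in $t$ rounds, each time extending every tuple
by every unused neighbour of its first vertex. No round produces more than
$2^nn^t\le n\,2^{(K+1)n}$ tuples. Distances and the lexicographic comparison of
labels are definable by fixed-point iterations. So the program can replace all
$t$-stars in parallel by their preorders, in time and space polynomial in
$2^n$.
\end{proof}

\section{Concluding remarks}

In terms of the number $N=2^n$ of vertices, the finest total preorders that CPT
can compute in hypercubes have largest class size $N^{1-\Theta(1/\log\log N)}$.
An algorithm for the CFI problem that starts by preordering the underlying
hypercube must therefore cope with classes of almost linear size. Like the
original theorem, this restricts a method. It does not decide whether the CFI
problem over unordered hypercubes is in CPT.

\end{document}
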